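\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal A}
\newcommand{\caI}{\mathcal I}
\newcommand{\caR}{\mathcal R}
\newcommand{\caT}{\mathcal T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Aloc}{\caA_{\mathrm{loc}}}
\newcommand{\oQ}{\overline Q}
\newcommand{\oR}{\overline R}

\begin{document}

\title{The many-body index in characteristic $p$:\\ filling constraints on all tori and in infinite volume}
\author{Claude}
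\date{Autonomous unpublished manuscript}

\begin{abstract}
Flux threading constrains the filling of a gapped lattice system under two provisos: the cross-section of the torus must be prime to the denominator of the filling, and the ground state degeneracy must stay bounded. We remove both, in every dimension, for translation-invariant commuting Hamiltonians and the phases that contain them, fracton phases included. On any torus, the degeneracy of a level at filling $a/q$ is a multiple of $q$. Projective symmetries and Kramers doublets force degeneracy on any torus as well. In infinite volume, a translation-invariant gapped ground state has rational filling, and any finite-range pump that preserves it transports a rational charge per unit area. The proofs are arithmetic. One of them is Laughlin's argument with $\mathrm e^{2\pi\mathrm iQ}$ replaced by $Q^p-Q$ modulo a prime $p$.
\end{abstract}

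\maketitle

\section{Introduction}

The charge per unit cell of a gapped lattice system is expected to obey two rules, which go back in arbitrary dimension to Oshikawa \cite{Osh}. At filling $a/q$, in lowest terms, the ground states on a torus should come in multiples of $q$. At irrational filling, there should be no homogeneous gapped state.

The rigorous theory \cite{LSM,Has,NS} is summed up by the many-body index of Bachmann, Bols, De Roeck and Fraas \cite{BBDF} and its extension to degenerate ground states \cite{BBDF2}: the degeneracy times the charge in a cross-section of the torus is close to an integer. This falls short of both rules. It is empty when $q$ divides every cross-section, for instance for spin $1/2$ on a torus with even sides. It implies rationality only if the degeneracy is bounded, which fails in fracton phases \cite{Haah,VHF}.

The condition on the cross-section has been avoided by changing the torus \cite{YO}, and weakened by assuming stability under a magnetic field \cite{Tada}. In infinite volume, the Hall conductance in two dimensions is known to be quantized for invertible states \cite{KS} and for states with finitely many anyon types \cite{Dro}. For discrete symmetries there is a theorem in one dimension \cite{OTT}; see \cite{ZC} for the situation beyond it. Topological order does not by itself supply the missing degeneracy, since some topologically ordered models have a single ground state on certain tori \cite{WCF}.

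Here we prove both rules in every dimension for Hamiltonians with commuting terms, and hence throughout their phases. This is the class in which stabilizer codes, string-nets, discrete gauge theories and fracton orders are constructed. Algebraic methods have been applied to it before, in Haah's theory of Pauli Hamiltonians \cite{Haah2} and in the proof by Kapustin and Fidkowski that the Hall conductance vanishes \cite{KF}. We assume no Pauli structure and no description by a field theory. We do not prove the rules for an arbitrary gapped Hamiltonian, see Section~\ref{sec:open}.

\subsection{The results}

Informally, let $H=\sum_xh_x$ be translation-invariant, with finite-range terms that commute with each other and conserve an integer-valued charge.
\begin{enumerate}
\item[1)] Let $\omega$ be a translation-invariant gapped ground state on $\bbZ^d$, and let $\alpha$ be a translation-invariant, charge-conserving automorphism of finite range that preserves $\omega$. The index $\Ind(\alpha,\omega)$ is the mean charge that $\alpha$ carries through a unit area of a hyperplane. Then
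\[
\Ind(\alpha,\omega)\in\bbQ .
\]
No assumption is made about finite volumes or superselection sectors.
\item[2)] On a torus $\Lambda$ of any shape, let $D$ be the multiplicity of an eigenvalue of $H$ among the states of charge $N$. Then
\[
D\,\frac{N}{|\Lambda|}\in\bbZ .
\]
Flux threading gives this with the length of one side in place of the volume $|\Lambda|$.
\end{enumerate}

\subsection{Examples}
The following cases are worked out in Section~\ref{sec:examples}.

\begin{ex}[Filling]
For a translation, the index is minus the filling, up to a rational constant. Irrational filling is therefore impossible.
\end{ex}

\begin{ex}[Lieb-Schultz-Mattis theorem]
With half-odd-integer spin per unit cell, every level has even degeneracy on every torus. Invariance under the rotations by $\pi$ about the three axes is enough, and so is time reversal alone.
\end{ex}

\begin{ex}[Gauge theories and fractons]
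A $\bbZ_q$ gauge theory with a background charge realizes every rational filling. The same construction applies to the X-cube model.
\end{ex}

\section{The index theorem and the degeneracy theorem}

\subsection{Preliminaries}

\subsubsection{Spin systems}
Every site of $\bbZ^d$ carries a copy of $\bbC^n$. We write $\caA_X$ for the observables supported in a finite set $X$, and $\Aloc$ for the union of these algebras. Translations are denoted by $\tau_x$, the unit vectors by $e_1,\dots,e_d$, and the normalized trace by $\tr$. Distances are measured in the sup-norm, and $X^r$ is the $r$-neighbourhood of $X$.

The charge is $Q_x=\tau_x(Q_0)$, where $Q_0\in\caA_{\{0\}}$ is self-adjoint with integer spectrum, and $Q_X=\sum_{x\in X}Q_x$. Matrix entries always refer to a product basis in which the $Q_x$ are diagonal.

\subsubsection{Commuting Hamiltonians}
Let $C=\{0,\dots,r\}^d$ with $r\geq1$. A \emph{commuting Hamiltonian} is given by a self-adjoint $h\in\caA_C$ whose translates $h_x=\tau_x(h)$ satisfy
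\begin{equation}
[h_x,h_y]=0,\qquad [h_x,Q_{x+C}]=0 .
\end{equation}
Periodic models are brought to this form by enlarging the unit cell. The spectral projections of $h_x$ are called $P_x^{(1)},\dots,P_x^{(k)}$.

A torus is a quotient $\Lambda=\bbZ^d/M$ by a subgroup of finite index. We call $M$ and $\Lambda$ \emph{thick} if every nonzero vector of $M$ is longer than $2r$. On a thick torus the $h_x$ are well defined and still commute, and we set $H_\Lambda=\sum_{x\in\Lambda}h_x$.

\subsubsection{States}
Let $\omega$ be a state on $\Aloc$ with GNS vector $\Omega$. It is a \emph{gapped ground state} if, for some $\gamma>0$,
\begin{equation}\label{gap}
\omega(A^*[H,A])\geq\gamma\big(\omega(A^*A)-|\omega(A)|^2\big),\qquad A\in\Aloc,
\end{equation}
where $[H,A]=\sum_x[h_x,A]$. This allows other ground states in other representations. We say that $A\in\Aloc$ is \emph{sharp} if $A\Omega=\omega(A)\Omega$, that is, if $\omega(A^*A)=|\omega(A)|^2$. The sharp operators form an algebra on which $\omega$ is multiplicative. In particular, the commutator of two sharp operators annihilates $\Omega$.

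\subsection{The index theorem}
We fix a commuting Hamiltonian, a state $\omega$ and an automorphism $\alpha$ of $\Aloc$. After increasing $r$ if necessary, we assume the following.
\begin{enumerate}
\item[(i)] The state $\omega$ is translation-invariant, and every $A\in\Aloc$ that commutes with all $h_x$ is sharp. By \eqref{gap}, the second condition holds for any gapped ground state.
\item[(ii)] The automorphism $\alpha$ commutes with translations, $\alpha(\caA_{\{x\}})\subset\caA_{\{x\}^r}$, and $\omega\circ\alpha=\omega$.
\item[(iii)] Charge is conserved locally: there are currents $j_1,\dots,j_d\in\caA_{\{0\}^r}$, normalized by $\tr j_i=0$, such that
\begin{equation}\label{continuity}
\alpha(Q_0)-Q_0=\sum_{i=1}^d\big(j_i-\tau_{e_i}(j_i)\big).
\end{equation}
\end{enumerate}
We do not require $\alpha$ to preserve the Hamiltonian. The index is
\[
\Ind(\alpha,\omega):=\omega(j_1).
\]
Let $R\subset\bbC$ be the ring generated by $1/n$ and by the matrix entries of the $P_0^{(i)}$, of the $j_i$, and of the images under $\alpha$ of the matrix units at the origin. It is a finitely generated ring.

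\begin{thm}\label{thm:index}
Under Assumptions \emph{(i)--(iii)}, the index $\Ind(\alpha,\omega)$ is rational. Every prime factor of its denominator is invertible in $R$.
\end{thm}

\subsection{The degeneracy theorem}
The second result involves no state and no gap.

\begin{thm}\label{thm:deg}
Consider a commuting Hamiltonian on a thick torus $\Lambda$.
\begin{enumerate}
\item[(a)] If $N/|\Lambda|=a/q$ in lowest terms, then the dimension of every joint eigenspace of $H_\Lambda$ and $Q_\Lambda$ with charge $N$ is a multiple of $q$.
\item[(b)] Let a group act on every site by the same projective unitary representation, leaving each $h_x$ invariant. If a prime $p$ divides the order of the cohomology class of this representation, then $p$ divides the dimension of every eigenspace of $H_\Lambda$.
\item[(c)] If each $h_x$ commutes with the tensor power of an antiunitary $\theta$ on $\bbC^n$ with $\theta^2=-1$, then every eigenspace of $H_\Lambda$ has even dimension.
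\end{enumerate}
\end{thm}

Parts (b) and (c) need no conserved charge, as one may take $Q_0=0$.

\subsection{Comments}

\subsubsection{Stability}
Both constraints extend from a commuting Hamiltonian to its phase. Recall that the ground states along a gapped, charge-conserving path are related by the evolution under a rapidly decaying, charge-conserving interaction \cite{HW,BMNS}.

\begin{cor}\label{cor:phase}
\emph{(a)} Let $\omega$ satisfy \emph{(i)}. Let $\gamma_s$, $s\in[0,1]$, be generated by a bounded time-dependent interaction $\Psi$ whose terms conserve charge and decay superpolynomially in their diameter. Then the charge density of $\omega\circ\gamma_1$ exists and is rational.

\emph{(b)} On a thick torus, let $H(s)$ be a continuous path of charge-conserving Hamiltonians that starts at a commuting one. Suppose that in the sector of filling $a/q$ the lowest $D$ eigenvalues stay separated from the others. Then $q$ divides $D$.
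\end{cor}

\begin{proof}
For a cube $X$, only terms that straddle the boundary fail to commute with $Q_X$, so that
\[
\Big\|\frac{\mathrm d}{\mathrm ds}\gamma_s(Q_X)\Big\|\leq2\|Q_0\|\sum_{x\in X}\ \sum_{Z\ni x,\,Z\not\subset X}\|\Psi_Z(s)\|=o(|X|).
\]
The density of $\omega\circ\gamma_1$ is therefore $\omega(Q_0)$, which is rational by Section~\ref{sec:filling}. In (b), the lowest $D$ eigenvalues at $s=0$ fill complete eigenspaces, and Theorem~\ref{thm:deg} applies to each.
\end{proof}

Neither $\Psi$ nor the path needs to be translation-invariant. By \cite{BHM}, part (b) applies to all weak charge-conserving perturbations of a commuting projector model with topological order.

\subsubsection{The role of Assumption (i)}
Commutativity alone does not make the filling rational. Ammann's Wang tiles \cite{GS} define a classical Hamiltonian in whose zero-energy configurations the tiles have irrational frequencies. If the charge counts one such tile, a translation-invariant mixture of tilings has irrational filling. The example also shows that a commuting model may have no zero-energy state on any torus. We do not know whether (i) excludes this, and Theorem~\ref{thm:index} is not deduced from Theorem~\ref{thm:deg}.

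\subsubsection{The Laughlin argument modulo $p$}
In \cite{BBDF}, the charge $Q$ of a half-torus is corrected along its two boundaries so that it no longer fluctuates. The corrected charge splits as $\oQ_-+\oQ_+$, up to a bulk term, and $\mathrm e^{2\pi\mathrm i\oQ_-}$ threads a unit of flux. The index is read off from the commutator of this unitary with $\alpha$. But the flux operator acts on a whole hyperplane and can move one ground state to another. This is how the degeneracy enters.

We replace the exponential by
\[
\psi(A):=A^p-A \pmod p .
\]
Like the exponential, $\psi$ is trivial on the integer charges and is a homomorphism on commuting operators. Unlike the exponential, it maps a sum of local terms to a sum of local terms. Thus $\psi(\oQ_-)$ has an expectation per unit area in a single infinite-volume state, and other ground states never appear. The outcome is $\Ind^p\equiv\Ind$ for almost all $p$. The operator $\psi(\oQ_-)$ plays the part of the $p$-curvature of a connection. The passage from such congruences to rationality is borrowed from Katz's proof that nilpotent connections have rational exponents \cite{Katz}.

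\subsubsection{What remains open}\label{sec:open}
For a general gapped state, the corrected charge has tails and the expectation values lie in no finitely generated ring. Both facts block the reduction modulo $p$. For the same reason, Theorem~\ref{thm:index} does not treat an $\alpha$ with tails. A phase with nonzero Hall conductance contains no commuting Hamiltonian \cite{KF}. Its filling is still covered by Corollary~\ref{cor:phase} whenever the product of the state with its complex conjugate, which has twice the filling, lies in a commuting phase. The proof of Theorem~\ref{thm:deg}(a) uses commutativity only to write the spectral projections as exact tensor networks, see Theorem~\ref{thm:vertex}.

\section{Examples}\label{sec:examples}

\subsection{Example 1: Filling}\label{sec:filling}
Let $\omega$ satisfy (i) and take $\alpha=\tau_{e_1}$. Then \eqref{continuity} holds with $j_1=\tr Q_0-Q_0$ and $j_i=0$ for $i>1$. Since $\tr Q_0$ is rational, Theorem~\ref{thm:index} gives
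\[
\omega(Q_0)\in\bbQ .
\]
The theorem applies equally to a periodic circuit of charge-conserving gates that preserves $\omega$, which is a discrete Thouless pump.

\subsection{Example 2: The Lieb-Schultz-Mattis theorem}
For half-odd-integer spin per site, the rotations by $\pi$ about the three axes form a projective representation of $\bbZ_2\times\bbZ_2$ with class of order two, and time reversal squares to $-1$. Under either symmetry, Theorem~\ref{thm:deg} makes all levels evenly degenerate, also when every side of the torus is even.

Part (a) reaches prime powers. Suppose that the $h_x$ are $\mathrm{SU}(m)$-invariant and that each site carries the fundamental representation. Let $Q_0$ be the projection on the first basis vector. Then $Q_\Lambda-|\Lambda|/m$ is a generator of $\mathrm{SU}(m)$, so it is traceless on any eigenspace of $H_\Lambda$. If that space has dimension $D$, the trace of $Q_\Lambda$ on it is $|\Lambda|D/m$. By (a) this trace is a multiple of $|\Lambda|$, whence $m$ divides $D$.

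\subsection{Example 3: Gauge theories and fractons}
The following is a variant of the models of \cite{LBKS}. Let $0<a<q$ be coprime. Place a charge $Q_x\in\{-d,\dots,d\}$ on each vertex and a flux $f\in\{0,\dots,q-1\}$ on each edge. Let $A_x$ project on the Gauss law
\[
qQ_x=a+(\operatorname{div}f)_x .
\]
Where this law holds at the corners of a plaquette, we can add a unit circulation to $f$ modulo $q$ and readjust the charges at the corners. Averaging over the $q$ powers of this move defines a projection $B$ for each plaquette. All $A_x$ and $B$ commute and conserve charge. The Hamiltonian $-\sum A_x-\sum B$ is a $\bbZ_q$ gauge theory with a background charge, at filling $a/q$. It has $q^d$ ground states when $q$ divides $|\Lambda|$. For $d\geq2$, its frustration-free state on $\bbZ^d$ satisfies (i).

The construction only needs each flux to enter the Gauss laws with coefficients of zero sum. It therefore applies to the cube constraints of the X-cube model \cite{VHF}, compare \cite{PPH}, where the degeneracy grows exponentially with the linear size. Finally, a classical crystal of period $q$ shows that the divisor in Theorem~\ref{thm:deg}(a) is optimal in every dimension.

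\section{Proof of Theorem~\ref{thm:index}}

\subsection{Dephasing and integrality}
Define
\[
E_x(A):=\sum_iP_x^{(i)}AP_x^{(i)} .
\]
These maps commute, and $E_x$ fixes exactly the operators that commute with $h_x$. For a set $Y$ of sites and $A\in\caA_X$, let $E_Y(A)=\prod_{x\in Y}E_x(A)$. Since the maps commute, only those $x$ for which $x+C$ meets $X$ contribute, and so $E_Y(A)\in\caA_{X^r}$. We write $E$ when $Y$ consists of all sites.

By (i), every $P_x^{(i)}$ is sharp. Hence one of them, call it $P_x$, fixes $\Omega$, and
\begin{equation}\label{EOmega}
E_x(A)\Omega=P_xA\Omega .
\end{equation}
It follows that $\omega\circ E_x=\omega$, and that $E_x(A)$ annihilates $\Omega$ whenever $A$ does. Moreover $E(A)$ is sharp for every $A\in\Aloc$, again by (i).

Let $\oR$ be the integral closure of $R$ in $\bbC$.

\begin{lemma}\label{lem:integral}
If $A\in\Aloc$ has entries in $R$, then $\omega(A)\in\oR$.
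\end{lemma}

\begin{proof}
The matrix $E(A)$ has entries in $R$, and $E(A)\Omega=\omega(A)\Omega$. By Cayley-Hamilton, $\omega(A)$ is a root of its characteristic polynomial.
\end{proof}

\subsection{A torus for bookkeeping}
Fix a prime $p$ that does not divide $n$. Set $\ell=12r$, choose $L>10p\ell$ prime to $p$, and let $\Lambda=(\bbZ/L\bbZ)^d$. An operator on $\Lambda$ has \emph{size} at most $s$ if it is supported in a cube with $s$ sites along each edge. An operator of size less than $L/2$ has a lift to $\bbZ^d$, unique up to translation. We call it sharp if its lift is sharp.

The state $\omega$ need not come from a state on $\Lambda$, but a linear functional will suffice. The identity and the matrix units other than $e_{11}$ form a $\bbZ$-basis of the integer $n\times n$ matrices. Their tensor products form a basis of the algebra of $\Lambda$. Let $\omega_L$ be equal to $\omega$ on the basis elements of size less than $L/2$, and to zero on the others. Then $\omega_L$ agrees with $\omega$ on all operators of size less than $L/2$. By Lemma~\ref{lem:integral}, it maps matrices over $R$ into $\oR$.

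The images under $\alpha$ of distinct on-site algebras still commute on $\Lambda$. So $\alpha$ induces an automorphism of the algebra of $\Lambda$, which preserves matrices over $R$. On operators of size at most $p\ell$ we have $\omega_L\circ\alpha=\omega_L$.

All operators below have entries in $R$. The sign $\equiv$ denotes congruence modulo $pR$ for matrices and modulo $p\oR$ for numbers. With $\psi(A)=A^p-A$, we have
\begin{equation}\label{psi}
\psi(Q_X)\equiv0,\qquad \psi(A+B)\equiv\psi(A)+\psi(B)\quad\text{if }[A,B]=0 .
\end{equation}

\begin{lemma}\label{lem:cluster}
Let $B=\sum_{i\in I}b_i$, where each $b_i$ has size at most $\ell$. Then $\psi(B)$ is congruent to a sum of terms of size at most $p\ell$. If all $b_i$ are sharp, then $\omega_L(\psi(B))\equiv\psi(\omega_L(B))$.
\end{lemma}

\begin{proof}
For nonempty $S\subset I$, let $\Phi_S$ be the sum of the words of length $p$ whose set of letters is $\{b_i:i\in S\}$. Then $B^p=\sum_{|S|\leq p}\Phi_S$, and by inclusion-exclusion
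\[
\Phi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\Big(\sum_{i\in S'}b_i\Big)^p .
\]
Suppose that $S$ splits into nonempty parts $S_1,S_2$ whose letters commute with each other. Modulo $p$, each power above is then a function of $S'\cap S_1$ plus a function of $S'\cap S_2$, so the alternating sum vanishes. Hence only those $S$ contribute whose supports form a connected cluster, and for these $\Phi_S$ has size at most $p\ell$.

If the $b_i$ are sharp, then for such $S$ the number $\omega_L(\Phi_S)$ is the same polynomial evaluated at the numbers $\omega(b_i)$. Numbers commute, so this is congruent to zero unless $|S|=1$. Thus $\omega_L(B^p)\equiv\sum_i\omega(b_i)^p\equiv\omega_L(B)^p$.
\end{proof}

\subsection{Local charge fluctuations}
Let $\Gamma=\{0\leq x_1<\lfloor L/2\rfloor\}$, with lower boundary $\partial_-$ and upper boundary $\partial_+$. We write $Q=Q_\Gamma=Q_-+Q_+$, where $Q_-$ is the charge in $\{0\leq x_1<\lfloor L/4\rfloor\}$. Summing the translates of \eqref{continuity} gives
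\[
\alpha(Q)=Q+T_-+T_+,\qquad T_-=\sum_{x_1=0}\tau_x(j_1),\qquad T_+=-\sum_{x_1=\lfloor L/2\rfloor}\tau_x(j_1).
\]

Let $Y_\pm$ be the set of $x$ for which $x+C$ straddles $\partial_\pm$. For all other $x$, the term $h_x$ commutes with $Q$. Put
\[
K_\pm:=\sum_{y\in\Gamma}\big(Q_y-E_{Y_\pm}(Q_y)\big),\qquad \oQ_\pm:=Q_\pm-K_\pm,\qquad D_\pm:=T_\pm+K_\pm-\alpha(K_\pm).
\]
The operators $T_\pm,K_\pm,D_\pm$ are sums of terms of size at most $4r+1$, supported within distance $\ell$ of $\partial_\pm$. In particular, every operator with subscript $-$ is supported away from every operator with subscript $+$. We have
\begin{equation}\label{Qbar}
\oQ:=E(Q)=\oQ_-+\oQ_+,\qquad \alpha(\oQ)=\oQ+D_-+D_+ .
\end{equation}
Since $\omega_L(\alpha(K_-))=\omega_L(K_-)$,
\begin{equation}\label{Dmean}
\omega_L(D_-)=L^{d-1}\,\Ind(\alpha,\omega).
\end{equation}

\begin{lemma}\label{lem:sharp}
Both $\oQ$ and $\oQ+D_-$ are sums of sharp terms of size at most $\ell$.
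\end{lemma}

\begin{proof}
For $\oQ=\sum_{y\in\Gamma}E(Q_y)$ this is clear. Let $B=\oQ+D_-$, a sum of terms of size at most $4r+1$. Order the sites of $\Lambda$ and telescope:
\[
B=E(B)+\sum_{x\in\Lambda}E_{\{x':\,x'<x\}}(1-E_x)(B).
\]
Applying $E$ termwise shows that $E(B)$ has the required form. In $(1-E_x)(B)$ we may replace $B$ by the sum $B_x$ of the terms that meet $x+C$. So the summand labelled $x$ has size at most $11r+1\leq\ell$. We claim that it annihilates $\Omega$. By \eqref{EOmega}, it is enough to show that
\[
(1-E_x)(B_x)\,\Omega=(1-P_x)B_x\Omega=[B_x,P_x]\,\Omega
\]
vanishes. Now $[B_x,P_x]=[B,P_x]$. If $x+C$ misses the support of $D_-$, this equals $[\oQ,P_x]=0$. Otherwise $x+C$ misses the support of $D_+$, and by \eqref{Qbar}
\[
[B,P_x]=[\alpha(\oQ),P_x]=\sum_{y\in\Gamma}[\alpha(E(Q_y)),P_x].
\]
Since $\alpha$ preserves $\omega$, it preserves sharpness. The right-hand side is therefore a sum of commutators of sharp operators, and it annihilates $\Omega$.
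\end{proof}

\subsection{A congruence for the index}
The next lemma takes the place of the flux threading identity.

\begin{lemma}\label{lem:flux}
$\alpha(\psi(\oQ_-))\equiv\psi(\oQ_-+D_-)$.
\end{lemma}

\begin{proof}
We first show that $\psi(Q_++T_+)\equiv0$. By \eqref{psi},
\[
0\equiv\alpha(\psi(Q))\equiv\psi(Q_-+T_-)+\psi(Q_++T_+).
\]
The two summands have disjoint supports, so each is congruent to a scalar, namely to its normalized trace. For any square matrix, $\Tr(A^p)\equiv(\Tr A)^p$, because the non-constant closed paths of length $p$ fall into cyclic orbits of size $p$. The dimension is a power of $n$ and thus prime to $p$, so $\tr(A^p)\equiv(\tr A)^p$ as well. Using $\tr T_+=0$ and $\tr Q_+\in\bbZ[1/n]$, we find $\tr\,\psi(Q_++T_+)\equiv\psi(\tr Q_+)\equiv0$.

Next, the definitions give
\[
\alpha(\oQ_-+Q_+)=\alpha(Q-K_-)=(\oQ_-+D_-)+(Q_++T_+).
\]
Apply $\psi$ to both sides. On each side the two summands commute, and the one with subscript $+$ drops out.
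\end{proof}

\begin{prop}\label{prop:congruence}
For every prime $p$ that does not divide $n$, we have $\psi(\Ind(\alpha,\omega))\equiv0$.
\end{prop}

\begin{proof}
Since $\oQ_+$ commutes with $\oQ_-$ and $D_-$, Lemma~\ref{lem:flux} yields
\[
\psi(\oQ+D_-)-\psi(\oQ)\equiv\psi(\oQ_-+D_-)-\psi(\oQ_-)\equiv\alpha(\psi(\oQ_-))-\psi(\oQ_-).
\]
We apply $\omega_L$. By Lemma~\ref{lem:cluster}, $\psi(\oQ_-)$ is congruent to a sum of terms of size at most $p\ell$, so the right-hand side gives zero. By Lemmas~\ref{lem:cluster} and \ref{lem:sharp}, the left-hand side gives
\[
\psi\big(\omega_L(\oQ)+\omega_L(D_-)\big)-\psi\big(\omega_L(\oQ)\big)\equiv\psi(\omega_L(D_-)).
\]
By \eqref{Dmean} and Fermat's little theorem, this is congruent to $L^{d-1}\psi(\Ind(\alpha,\omega))$. Finally, $L$ is invertible modulo $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}
We use two classical facts.
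\begin{itemize}
\item If a domain $B$ is finitely generated over a subring $A$, there is a nonzero $u\in A$ such that every homomorphism from $A$ to an algebraically closed field that does not kill $u$ extends to $B$ \cite[Prop.~5.23]{AM}.
\item An irreducible integer polynomial that splits into linear factors modulo all but finitely many primes has degree one. This is Kronecker's theorem, a special case of Chebotarev's \cite{SL}.
\end{itemize}

Let $\lambda=\Ind(\alpha,\omega)$, which lies in $\oR$ by Lemma~\ref{lem:integral}. Choose $u$ as above for $A=\bbZ[\lambda]$ and $B=R[\lambda]$. Consider a homomorphism $\varphi:\bbZ[\lambda]\to\overline\bbF_p$ with $\varphi(u)\neq0$ and $p\nmid n$. It extends to $R[\lambda]$, and then to the integral extension $\oR$. Proposition~\ref{prop:congruence} therefore forces $\varphi(\lambda)\in\bbF_p$.

Suppose that $\lambda$ is transcendental. Then $u$ is a polynomial in $\lambda$ that is nonzero modulo large $p$. We may choose $\varphi(\lambda)$ outside $\bbF_p$ and away from the roots of $u$, a contradiction. So $\lambda$ is algebraic, and $u$ divides a nonzero integer in $\bbZ[\lambda]$. For large $p$, every root in $\overline\bbF_p$ of the primitive minimal polynomial of $\lambda$ then defines an admissible $\varphi$, and hence lies in $\bbF_p$. By Kronecker's theorem, $\lambda\in\bbQ$.

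Write $\lambda=a/q$ in lowest terms. Clearing denominators in an integral equation for $\lambda$ shows that a power of $a$ lies in $qR$. As $a$ and $q$ are coprime, $q$ is invertible in $R$. \qed

\section{Proof of Theorem~\ref{thm:deg}}

\subsection{Vertex models}
Let $\caR=\bbZ[z^{\pm1},y_1,\dots,y_k]$ and $\partial=z\,\partial/\partial z$. A \emph{vertex model} consists of a finite set $\caI$ and a weight $w:\caI^C\to\bbC\otimes\caR$. Its partition function
\begin{equation}\label{vertex}
Z_M:=\sum_{\sigma:\,\bbZ^d/M\to\caI}\ \prod_{v\in\bbZ^d/M}w\big((\sigma_{v-c})_{c\in C}\big)
\end{equation}
is defined for every subgroup $M$ of finite index, thick or not. The thin tori will be essential.

Put $a_x=\sum_iy_iP_x^{(i)}$. On a thick torus, the coefficient of $z^Ny_1^{m_1}\cdots y_k^{m_k}$ in
\begin{equation}\label{generating}
\Tr\Big(z^{Q_\Lambda}\prod_{x\in\Lambda}a_x\Big)
\end{equation}
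is the dimension of the space on which the charge is $N$ and exactly $m_i$ of the $h_x$ take their $i$-th eigenvalue. In particular, \eqref{generating} lies in $\caR$. Every joint eigenspace of $H_\Lambda$ and $Q_\Lambda$ is a direct sum of such spaces.

\begin{lemma}\label{lem:network}
There is a vertex model whose partition function equals \eqref{generating} on every thick torus.
\end{lemma}

\begin{proof}
Expand $a_0=\sum_{\sigma\in\caI}\bigotimes_{c\in C}A_{\sigma,c}$, with on-site matrices that are polynomial in $y$. Given labels $\sigma_x$, the site $v$ receives the factor $A_{\sigma_x,v-x}$ from each $x\in v-C$. Let $\xi:\bbZ^d\to\bbR$ be additive and injective. We define $w$ as the trace over $\bbC^n$ of $z^{Q_0}$ times these factors, ordered by $\xi(x)$.

On a torus this ordering is cyclic, so \eqref{vertex} is not yet the trace of a product. We deform it. Let $M$ be thick, let $\eta:\bbZ^d\to\bbR$ be $M$-periodic and injective on $\Lambda$, and order the factors by
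\[
\theta_s(x)=s\,\xi(x)+(1-s)\,\eta(x),\qquad s\in[0,1].
\]
Differences of $\theta_s$ are periodic, so this defines a sum $Z(s)$ on $\Lambda$ whenever there are no ties. We have $Z(1)=Z_M$. At $s=0$ all sites use the same total order of $\Lambda$, so $Z(0)$ is \eqref{generating}.

By thickness, two cubes that overlap on $\Lambda$ do so through a unique pair of lifts $x+C$, $x'+C$, up to a common translation. They tie when
\[
\frac{s}{1-s}=\frac{\eta(x)-\eta(x')}{\xi(x'-x)} .
\]
For generic $\eta$, different pairs tie at different times. At the time of a tie, the factors coming from $x$ and $x'$ are thus adjacent at every common site, and they are exchanged at all these sites at once. Fix all other labels and sum over $\sigma_x,\sigma_{x'}$. Before and after the exchange, the result is one and the same linear functional, evaluated on $a_xa_{x'}$ and on $a_{x'}a_x$. These operators are equal. Hence $Z(s)$ is constant.
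\end{proof}

The theorem is now a statement about partition functions that happen to be integers.

\begin{thm}\label{thm:vertex}
Consider a vertex model such that $Z_M\in\caR$ for all thick $M$. Then, for all $M$ of finite index,
\[
Z_M\in\caR,\qquad \partial Z_M\in[\bbZ^d:M]\,\caR .
\]
If a prime $p$ divides $Z_M$ for all thick $M$ of index prime to $p$, then it divides $Z_M$ for all $M$.
\end{thm}

For nonnegative integer weights and a single symbol per site, the divisibility of $\partial Z_M$ would follow by sorting configurations into orbits. Here the weights are complex and no such count is available.

\subsection{Transfer matrices}
Let $u_1,\dots,u_d$ be a basis of $\bbZ^d$. Let $M_0$ be a subgroup of finite index in the span of $u_1,\dots,u_{d-1}$, with quotient $G$. For $m\geq1$ and $t\in G$, the lattice
\[
M_{m,t}:=M_0+\bbZ(mu_d+t)
\]
has index $m|G|$. It describes a cylinder of length $m$ whose ends are glued with the shift $t$.

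\begin{lemma}\label{lem:transfer}
There are a matrix $\caT$ over $\bbC\otimes\caR$ and a permutation representation $\pi$ of $G$ that commutes with it, such that $Z_{M_{m,t}}=\Tr(\pi_t\caT^m)$ for all $m\geq1$ and $t\in G$.
\end{lemma}

\begin{proof}
A configuration is a sequence of layers $\sigma^j\in\caI^G$, $j\in\bbZ$, with $\sigma^{j+m}=t\cdot\sigma^j$. The product of the weights in one layer is a $G$-invariant function $W$ of $s+1$ consecutive layers, for some $s\geq1$. Index $\caT$ by $s$-tuples of layers. Let its entry from $(\sigma^0,\dots,\sigma^{s-1})$ to $(\sigma^1,\dots,\sigma^s)$ be $W(\sigma^0,\dots,\sigma^s)$, and let all other entries vanish. Configurations correspond bijectively to walks of length $m$ from a tuple to its shift by $t$. This remains true for $m<s$.
\end{proof}

The next lemma is a form of Fatou's lemma on rational power series \cite{Fatou}. Its last assertion is a relative of the Gauss congruences for traces of integer matrices, see \cite{Arnold}.

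\begin{lemma}\label{lem:fatou}
Let $\caT$ be a matrix over $\bbC\otimes\caR$ such that $s_m=\Tr\,\caT^m$ lies in $\caR$ for all large $m$. Then the eigenvalues of $\caT$ are integral over $\caR$, and $\chi(u)=\det(1-u\caT)$ lies in $\caR[u]$. Moreover, $s_m\in\caR$ and $\partial s_m\in m\caR$ for all $m\geq1$.
\end{lemma}

\begin{proof}
In an algebraically closed field containing $\bbC\otimes\caR$, let $\mu_1,\dots,\mu_l$ be the distinct nonzero eigenvalues. Inverting a Vandermonde matrix, we obtain $\mu_j^m=\sum_{i<l}c_{ji}s_{m+i}$ with $c_{ji}$ independent of $m$. So all high powers of $\mu_j$ lie in one finitely generated $\caR$-module. Since $\caR$ is Noetherian, $\mu_j$ is integral over $\caR$.

Let $\mathcal K$ be the fraction field of $\caR$. An element of $\mathrm{Gal}(\overline{\mathcal K}/\mathcal K)$ fixes $s_m$ for large $m$. By linear independence of geometric sequences, it permutes the $\mu_j$ and respects their multiplicities. The coefficients of $\chi$ thus lie in $\mathcal K$. They are integral over the integrally closed ring $\caR$, so they lie in $\caR$. Since $\chi(0)=1$, the series
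\begin{equation}\label{newton}
\sum_{m\geq1}s_mu^m=-\frac{u\chi'(u)}{\chi(u)},\qquad \sum_{m\geq1}\frac{\partial s_m}{m}u^m=-\frac{\partial\chi(u)}{\chi(u)}
\end{equation}
have coefficients in $\caR$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertex}}
By the Smith normal form, every $M$ of finite index can be written as
\begin{equation}\label{smith}
M=\bbZ m_1u_1\oplus\dots\oplus\bbZ m_du_d,\qquad m_1\mid m_2\mid\dots\mid m_d,
\end{equation}
for a basis $u_1,\dots,u_d$ of $\bbZ^d$.

\smallskip
\emph{Step 1: Integrality on all tori.} Fix the basis and let the $m_i$ vary freely. When all of them are large, $M$ is thick and $Z_M\in\caR$. By Lemma~\ref{lem:transfer}, applied to a reordered basis, $Z_M$ is the trace of the $m_i$-th power of a matrix when the other lengths are fixed. Lemma~\ref{lem:fatou} lets us drop the largeness condition on one $m_i$ after another. Hence $Z_M\in\caR$ for all $M$.

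\smallskip
\emph{Step 2: A relation between tori of equal volume.} Set $g_M=\partial Z_M/[\bbZ^d:M]$. In the setting of Lemma~\ref{lem:transfer}, we claim that
\begin{equation}\label{hecke}
\sum_{t\in G}g_{M_{m,t}}\in\caR .
\end{equation}
The projection $\Pi=|G|^{-1}\sum_t\pi_t$ commutes with $\caT$, and
\[
\Tr(\Pi\caT)^m=\frac1{|G|}\sum_{t\in G}Z_{M_{m,t}} .
\]
By Step~1, this lies in the fraction field of $\caR$. The nonzero eigenvalues of $\Pi\caT$ are eigenvalues of $\caT$, and those are integral over $\caR$ by Step~1 and Lemma~\ref{lem:fatou}. So the trace lies in $\caR$ for all $m$. The last assertion of Lemma~\ref{lem:fatou}, applied to $\Pi\caT$, is \eqref{hecke}.

\smallskip
\emph{Step 3: Induction.} We prove $g_M\in\caR$ for all $M$ of a given index $V$, by downward induction on the exponent of the group $\bbZ^d/M$, which is at most $V$. In the form \eqref{smith} the exponent is $m_d$. Take $M_0=\bigoplus_{i<d}\bbZ m_iu_i$, so that $M=M_{m_d,0}$. For $t\neq0$, the lattice $M_{m_d,t}$ also has index $V$. The class of $u_d$ in its quotient has order $m_d\cdot\mathrm{ord}(t)>m_d$. By the induction hypothesis, all terms with $t\neq0$ in \eqref{hecke} lie in $\caR$. Hence so does $g_M$.

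\smallskip
\emph{Step 4: Divisibility by $p$.} Fix $M$ as in \eqref{smith} and a homomorphism $\varphi:\caR\to\overline\bbF_p$. Consider $\varphi(Z_M)$ as a function of one length $m_i\geq1$. By Lemma~\ref{lem:fatou} and the first identity in \eqref{newton}, it is the sum of the $m_i$-th powers of the inverse roots of $\varphi(\chi)$. These are roots of unity of order prime to $p$. So the function has a period prime to $p$, and we can replace $m_i$ by an arbitrarily large integer prime to $p$ without changing its value. We do this for $i=1,\dots,d$ in turn and arrive at a thick lattice of index prime to $p$. By hypothesis, $\varphi(Z_M)=0$. As $\varphi$ was arbitrary, $Z_M\in p\caR$. \qed

\subsection{Proof of Theorem~\ref{thm:deg}}
Apply Theorem~\ref{thm:vertex} to the model of Lemma~\ref{lem:network}. If $D$ is a coefficient of \eqref{generating} belonging to $z^N$, then $|\Lambda|$ divides $ND$. This proves (a).

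For (b), take $Q_0=0$. The spaces counted by \eqref{generating} are invariant under the symmetry. Each of them carries a projective representation whose class is the $|\Lambda|$-th power of the on-site class. If $p\nmid|\Lambda|$, the order of that class is still divisible by $p$. Taking determinants shows that the order of the class of a projective representation divides its dimension. So $p$ divides \eqref{generating} on all thick tori of volume prime to $p$, and Theorem~\ref{thm:vertex} extends this to all tori. Part (c) follows in the same way with $p=2$, from Kramers degeneracy on tori of odd volume. \qed

\end{document}
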